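\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Ber}{\textup{Ber}}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}

\title{A short proof of the vertex-minor universality of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $k$-vertex-minor universal if local complementations and vertex deletions can turn it into any prescribed graph on any prescribed $k$ of its vertices. Let $q=\min(p,1-p)$. Chao and Xu proved that if $q\ge 100\log n/\sqrt n$, then $G(n,p)$ is $\Omega(q\sqrt n)$-vertex-minor universal with probability $1-2^{-\Omega(q^2n)}$. Their proof is a reduction to the case $p=1/2$, which is a theorem of Ascoli--Frederickson--Frederickson--McFarland--Post. In this note, we give a direct and self-contained proof, consisting of one second moment computation that treats all $p$ at once. With one more union bound, the same computation improves $q\sqrt n$ to $\sqrt{qn}$ for all $q\ge 100(\log n)^2/n$.
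\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph and let $v$ be one of its vertices. The \emph{local complementation} at $v$ toggles the adjacency of every two distinct neighbors of $v$, and its outcome is written $G*v$. The \emph{vertex-minors} of $G$ are the labeled graphs that can be reached from $G$ by local complementations and vertex deletions. This notion goes back to Bouchet~\cite{Bou88} and Fon-Der-Flaass~\cite{FDF88}, and its place in structural graph theory is described in the survey of Kim and Oum~\cite{KO24}.

We call $G$ \emph{$k$-vertex-minor universal} if, whichever $k$ vertices of $G$ are chosen, all $2^{\binom k2}$ graphs on them are vertex-minors of $G$. Claudet, Mhalla, and Perdrix~\cite{CMP23} introduced this property in their work on quantum networks. They showed that the smallest such graph has between $\Omega(k^2)$ and $O(k^4\log k)$ vertices. Cautr\`es, Claudet, Mhalla, Perdrix, Savin, and Thomass\'e~\cite{CCMPST24} lowered the upper bound to $(2+o(1))k^2$ using a random bipartite graph. Ascoli, Frederickson, Frederickson, McFarland, and Post~\cite{AFFMP26} then turned to the Erd\H{o}s--R\'enyi graph $G(n,p)$. They settled the case $p=1/2$ and made a conjecture for other densities.

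\begin{theorem}[\cite{AFFMP26}]\label{thm:half}
Let $C>0$ and $n\ge (1+C)k^2/(2\log_2(4/3))$. Then $G(n,1/2)$ fails to be $k$-vertex-minor universal with probability at most $2^{-(1+o(1))Ck^2/2}$.
\end{theorem}

\begin{conj}[\cite{AFFMP26}]\label{conj}
Whenever $q\eqdef\min(p,1-p)=\omega(1/\sqrt n)$, the graph $G(n,p)$ is $\Omega(q\sqrt n)$-vertex-minor universal with high probability.
\end{conj}

Chao and Xu~\cite{CX26} proved the following theorem, which covers the conjectured range apart from a logarithmic factor. Our main purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.3]{CX26}}]\label{thm:main}
Let $p\in[0,1]$ and $q=\min(p,1-p)$. If $q\ge 100\log n/\sqrt n$ and $k\le q\sqrt n/100$, then $G\sim G(n,p)$ is $k$-vertex-minor universal with probability at least $1-2^{-q^2n/100}$.
\end{theorem}

The proof in \cite{CX26} has two stages. The first produces a nearly uniform random graph on $\Theta(q^2n)$ vertices as a vertex-minor. It relies on an inductive bound for the bias of a quadratic polynomial in terms of its rank, and on MacWilliams's count of alternating matrices of each rank. The second stage applies Theorem~\ref{thm:half}, whose proof in turn needs a lemma for reordering local complementations and pivots, and the spectra of two random walks. Our proof uses none of these results, and the only outside tools in it are classical inequalities and Fourier inversion.

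The idea is as follows. Fix a set $U$ of $k$ vertices, and locally complement at a uniformly random set $J$ of the other vertices. For each \emph{fixed} $G$, this defines a distribution on the graphs on $U$. If its nontrivial Fourier coefficients are small enough, then every graph on $U$ occurs. There are only $2^{\binom k2}$ coefficients, so it is enough to bound the second moment of each by $e^{-\Omega(q^2n)}$, and there is no need to sort them by rank. For this bound, the randomness of the edges at just two vertices of $U$ suffices. The second moment involves two independent sets $J$ and $J'$, but we never have to compare the two sequences of operations: all that we use about the second one is that it does not involve the vertices of $J\setminus J'$.

Several ingredients are taken from the earlier work. A second moment argument over the sets $J$ is the starting point of \cite{AFFMP26}, and Fourier analysis on the space of graphs appears in both \cite{AFFMP26} and \cite{CX26}. The elementary formula in Lemma~\ref{lem:matrix} is \cite[Claim 3.2]{CX26}, and we prove it in full.

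The part of Conjecture~\ref{conj} that Theorem~\ref{thm:main} misses was settled in \cite[Theorem 1.4]{CX26}, by a separate argument with induced subdivisions due to an internal model of OpenAI. That result gives $k=\lfloor q\sqrt n\rfloor$ with probability at least $1-2e^{-qn/200}$ when $n^{-1/2}\le q\le n^{-1/3}/2$. Changing only the last step of our computation yields the following theorem, which contains both results for large $n$ and goes beyond the conjecture.

\begin{theorem}\label{thm:strong}
Let $n$ be sufficiently large, $p\in[0,1]$, and $q=\min(p,1-p)$. If $q\ge 100(\log n)^2/n$ and $k\le\sqrt{qn}/10$, then $G\sim G(n,p)$ is $k$-vertex-minor universal with probability at least $1-e^{-qn/200}$.
\end{theorem}

\medskip\noindent\textbf{Notations.} Throughout, $q=\min(p,1-p)$, logarithms are natural unless a base is shown, and $0^0=1$. The graph $G$ has vertex set $[n]$, its subgraph induced on $U$ is $G[U]$, and $G(a,b)\in\F_2$ is the indicator that $ab$ is an edge. For $J=\{w_1<\dots<w_m\}\subseteq[n]$, we put $G*J\eqdef G*w_1*\dots*w_m$. We identify a graph on $U$ with its edge set, and a set with its indicator vector over $\F_2$. Accordingly, $|x|$ is the number of nonzero entries of a vector $x$. We write $x|_J$ for the restriction of $x$ to the coordinates in $J$, and $x\cdot y$ for the dot product over $\F_2$.

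\medskip\noindent\textbf{Paper Organization.} Section~\ref{sec:prelim} contains two short lemmas, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:conclude} has two remarks and a question. Theorem~\ref{thm:strong} is proved in Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}.

\section{Preliminary}\label{sec:prelim}

We need two facts about a random vector $x\in\F_2^m$ whose entries are independent $\Ber(p)$ variables. The first is immediate from independence: for every fixed $a\in\F_2^m$,
\begin{equation}\label{eq:bias}
\left|\E\left[(-1)^{x\cdot a}\right]\right|=(1-2q)^{|a|}.
\end{equation}
The second comes from the rearrangement inequality \cite[Theorem 368]{HLP}, which says that if $(a_i)$ and $(b_i)$ are nonincreasing real sequences of the same finite length, then $\sum_i a_ib_{\sigma(i)}\le\sum_i a_ib_i$ for every permutation $\sigma$.

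\begin{lemma}\label{lem:rearrange}
If $x\in\F_2^m$ has independent $\Ber(p)$ entries and $\pi:\F_2^m\to\F_2^m$ is a bijection, then
\[\E\left[(1-q)^{|\pi(x)|}\right]\le(1-q^2)^m.\]
\end{lemma}

\begin{proof}
Flipping all coordinates is a bijection, so we may assume that $p=q\le 1/2$. Then $\PP(x=y)=q^{|y|}(1-q)^{m-|y|}$ and $(1-q)^{|y|}$ are both nonincreasing functions of $|y|$. Hence $\sum_y\PP(x=y)(1-q)^{|\pi(y)|}$ is largest when $\pi$ is the identity, in which case it equals $\bigl((1-q)+q(1-q)\bigr)^m=(1-q^2)^m$.
\end{proof}

Next, we describe how the local complementations at $J$ change the rest of the graph.

\begin{lemma}\label{lem:matrix}
Let $G$ be a graph on $[n]=U\sqcup W$, and for $u\in U$ let $x_u\in\F_2^W$ be the neighborhood of $u$ in $W$. For every $J\subseteq W$, there is an invertible matrix $M_J\in\F_2^{J\times J}$, determined by $G[J]$, such that
\[(G*J)(u,v)=G(u,v)+(x_v|_J)\cdot M_J(x_u|_J)\qquad\text{for all distinct }u,v\in U.\]
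\end{lemma}

\begin{proof}
Write $J=\{w_1<\dots<w_m\}$ and $G_t\eqdef G*w_1*\dots*w_t$, with $G_0=G$. By the definition of local complementation, any two distinct vertices $a,b$ satisfy
\begin{equation}\label{eq:steps}
G_t(a,b)=G(a,b)+\sum_{j\le t}G_{j-1}(a,w_j)\,G_{j-1}(b,w_j).
\end{equation}
Let $L$ be the lower triangular matrix with $L_{ii}=1$ and $L_{ij}=G_{j-1}(w_i,w_j)$ for $j<i$. It is invertible, and it is determined by $G[J]$ because each $G_t[J]$ is. For $u\in U$, let $z_u\eqdef(G_{i-1}(u,w_i))_{i=1}^m$. Taking $(a,b,t)=(u,w_i,i-1)$ in \eqref{eq:steps} for each $i$ gives $Lz_u=x_u|_J$. Taking $(a,b,t)=(u,v,m)$ gives $(G*J)(u,v)=G(u,v)+z_v\cdot z_u$. So the lemma holds with $M_J\eqdef(LL^\top)^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a partition $[n]=U\sqcup W$ with $|U|=k$. Let $G\sim G(n,p)$, and let $J$ be a uniformly random subset of $W$, independent of $G$. For graphs $H,F\subseteq\binom U2$, define
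\[\mu_G(H)\eqdef\PP_J\bigl((G*J)[U]=H\bigr)\qquad\text{and}\qquad\widehat\mu_G(F)\eqdef\sum_H\mu_G(H)(-1)^{|F\cap H|}=\E_J\left[(-1)^{|F\cap E(G*J)|}\right].\]
Only $J$ is averaged out here, so both quantities are functions of $G$. The following estimate is the heart of the proof.

\begin{lemma}\label{lem:key}
For every nonempty $F\subseteq\binom U2$, we have $\E_G\left[\widehat\mu_G(F)^2\right]\le(1-q^2/2)^{n-k}$.
\end{lemma}

\begin{proof}
Choose $v\in U$ such that $N\eqdef\{u\in U: uv\in F\}$ is nonempty. In the notation of Lemma~\ref{lem:matrix}, let
\begin{equation}\label{eq:S}
S_J\eqdef M_J\sum_{u\in N}x_u|_J.
\end{equation}
We regard $S_J$ as a subset of $J$, and hence of $W$. Summing the formula of Lemma~\ref{lem:matrix} over the edges of $F$ gives
\[|F\cap E(G*J)|\equiv x_v\cdot S_J+c_J\pmod 2,\]
where $c_J$ collects $|F\cap E(G)|$ and the bilinear terms from the edges of $F$ that avoid $v$. Neither $S_J$ nor $c_J$ depends on $x_v$. Let $J'$ be an independent copy of $J$. Then
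\begin{align}
\E_G\left[\widehat\mu_G(F)^2\right]&=\E_{G,J,J'}\left[(-1)^{x_v\cdot(S_J+S_{J'})+c_J+c_{J'}}\right]\notag\\
&\le\E_{G,J,J'}\left[(1-2q)^{|S_J\triangle S_{J'}|}\right]&&\text{by \eqref{eq:bias} applied to }x_v,\notag\\
&\le\E_{G,J,J'}\left[(1-2q)^{|S_J\setminus J'|}\right]&&\text{since }S_{J'}\subseteq J',\notag\\
&=\E_{G,J}\left[(1-q)^{|S_J|}\right].\label{eq:reduction}
\end{align}
In the last line we averaged over $J'$: each element of $S_J$ independently contributes the factor $\frac12+\frac12(1-2q)=1-q$.

Now pick $u\in N$, and condition on $J$ and on all of $G$ except $x_u|_J$. This fixes the invertible matrix $M_J$, so by \eqref{eq:S} the map $x_u|_J\mapsto S_J$ is a bijection of $\F_2^J$. Lemma~\ref{lem:rearrange} therefore gives
\[\E_{G,J}\left[(1-q)^{|S_J|}\right]\le\E_J\left[(1-q^2)^{|J|}\right]=(1-q^2/2)^{n-k}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
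Call $U$ \emph{bad} if some graph $H$ on $U$ is not a vertex-minor of $G$. Such an $H$ has $\mu_G(H)=0$, so Fourier inversion gives
\[0=2^{\binom k2}\mu_G(H)=1+\sum_{F\ne\varnothing}(-1)^{|F\cap H|}\,\widehat\mu_G(F).\]
By the Cauchy--Schwarz inequality, this forces $2^{\binom k2}\sum_{F\ne\varnothing}\widehat\mu_G(F)^2\ge1$. Hence, by Markov's inequality,
\begin{equation}\label{eq:bad}
\PP(U\text{ is bad})\le2^{\binom k2}\sum_{F\ne\varnothing}\E_G\left[\widehat\mu_G(F)^2\right].
\end{equation}
Applying Lemma~\ref{lem:key} and summing over the at most $n^k$ sets $U$, we obtain
\begin{equation}\label{eq:final}
\PP(G\text{ is not $k$-vertex-minor universal})\le n^k\,2^{k^2}(1-q^2/2)^{n-k}.
\end{equation}
By assumption, both $k$ and $\log n$ are at most $q\sqrt n/100$. Thus $n^k$ and $2^{k^2}$ are each at most $e^{q^2n/10^4}$, and $n-k\ge n/2$. The right side of \eqref{eq:final} is then at most
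\[\exp\left(\frac{2q^2n}{10^4}-\frac{q^2n}{4}\right)\le e^{-q^2n/5}\le2^{-q^2n/100}.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

The proof also shows that all graphs on $U$ arise about equally often. Indeed, $|2^{\binom k2}\mu_G(H)-1|\le\sum_{F\ne\varnothing}|\widehat\mu_G(F)|$. So for any $\varepsilon>0$, outside an event of probability at most $\varepsilon^{-2}$ times the right side of \eqref{eq:final}, every graph $H$ on every $k$-set $U$ equals $(G*J)[U]$ for a $(1\pm\varepsilon)2^{-\binom k2}$ fraction of the sets $J\subseteq[n]\setminus U$.

The bound \eqref{eq:final} holds for all $p$ and all $k\le n$. At $p=1/2$, it shows that $G(n,1/2)$ is $k$-vertex-minor universal with high probability when $n\ge5.2k^2$, since $1/\log_2(8/7)<5.2$. This recovers the order of magnitude in Theorem~\ref{thm:half}, but not its constant, which is about $1.205$.

We do not know whether $\sqrt{qn}$ in Theorem~\ref{thm:strong} is the right order when $q=o(1)$. The counting and minimum degree obstructions of \cite{CMP23} leave room for a positive answer to the following question.

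\begin{question}
Is $G(n,p)$ with high probability $\Omega(\sqrt n)$-vertex-minor universal whenever $q\ge n^{-1/2}$?
\end{question}

\appendix
\section{Proof of Theorem~\ref{thm:strong}}\label{app}

We keep the notation of Section~\ref{sec:proof}, including the sets $N$ and $S_J$ attached to a nonempty $F$. So far, the randomness of $G[W]$ has played no role. We now use it to show that $S_J$ typically has linear size, which gives a better bound on \eqref{eq:reduction}. The reason is a parity constraint.

\begin{lemma}\label{lem:parity}
In the graph $G$, every vertex of $J\setminus S_J$ has an even number of neighbors in $S_J\cup N$.
\end{lemma}

\begin{proof}
Let $L$ be the matrix from the proof of Lemma~\ref{lem:matrix}. For $h>i$, taking $(a,b,t)=(w_h,w_i,i-1)$ in \eqref{eq:steps} gives
\[G(w_h,w_i)=L_{hi}+\sum_{j<i}L_{hj}L_{ij}=(LL^\top)_{hi}.\]
So the symmetric matrix $M_J^{-1}=LL^\top$ agrees with the adjacency matrix of $G[J]$ off the diagonal. By \eqref{eq:S}, we have $M_J^{-1}S_J=\sum_{u\in N}x_u|_J$. At a coordinate $w\in J\setminus S_J$, this equation reads $\sum_{w'\in S_J}G(w,w')=\sum_{u\in N}G(w,u)$.
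\end{proof}

A small set is unlikely to meet this constraint. The union bound that shows this is of the kind used for odd neighborhoods in random graphs in \cite{BDFP} and \cite{JMP12}.

\begin{lemma}\label{lem:strong}
If $qn\ge6\log n$ and $k\le n/10$, then $\E_G\left[\widehat\mu_G(F)^2\right]\le5e^{-qn/40}$ for every nonempty $F\subseteq\binom U2$.
\end{lemma}

\begin{proof}
Fix $S\subseteq W$ of size $s\le n/40$. For each $w\in W\setminus S$, consider the event that $w$ lies in $J$ and has an odd number of neighbors in $S\cup N$. These events are independent, and there are at least $5n/6$ of them. Since $|S\cup N|\ge s+1$, it follows from \eqref{eq:bias} that each has probability at least
\[\frac{1-(1-2q)^{s+1}}4\ge\frac{1-e^{-2q(s+1)}}4\ge\frac{\min(q(s+1),1)}5.\]
Here we used that $1-e^{-2t}\ge\frac45\min(t,1)$ for $t\ge0$, by concavity and monotonicity. If $S_J=S$, then by Lemma~\ref{lem:parity} none of the events occurs. Hence
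\[\PP(S_J=S)\le e^{-\min(q(s+1),1)\,n/6}\le e^{-q(s+1)n/6}+e^{-n/6}.\]
There are at most $(40e)^{n/40}\le e^{n/8}$ sets $S$ of size at most $n/40$. Summing over them and using $e^{-qn/6}\le1/n$, we get
\[\PP(|S_J|\le n/40)\le e^{-qn/6}\left(1+e^{-qn/6}\right)^n+e^{n/8-n/6}\le3e^{-qn/6}+e^{-n/24}\le4e^{-qn/40}.\]
Finally, \eqref{eq:reduction} gives $\E_G\left[\widehat\mu_G(F)^2\right]\le\PP(|S_J|\le n/40)+(1-q)^{n/40}\le5e^{-qn/40}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Both $k$ and $\log n$ are at most $\sqrt{qn}/10$, and Lemma~\ref{lem:strong} applies. By \eqref{eq:bad} and a union bound over $U$, the probability that $G$ is not $k$-vertex-minor universal is at most
\[5n^k2^{k^2}e^{-qn/40}\le5\exp\left(\left(\frac{1+\log2}{100}-\frac1{40}\right)qn\right)\le5e^{-qn/125}.\]
Since $qn\ge100(\log n)^2$, this is at most $e^{-qn/200}$ when $n$ is sufficiently large.
\end{proof}

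\end{document}
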